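\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ds}{\mathbf{d}}
\newcommand{\Ys}{\mathbf{Y}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the asymptotic formula\\ for sparse 2-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the asymptotic formula of Kemkes, Sato
and Wormald for the number of labelled 2-connected graphs with $n$ vertices and
$m$ edges, where $m-n\to\infty$ and $m=O(n\log n)$. One argument covers the whole
range. It rests on an inequality, obtained by exchanging two points in a random
kernel, which controls both simplicity and connectivity. It also gives a single
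formula for the number of 2-connected graphs with given degrees, allowing any
proportion of vertices of degree~2.
\end{abstract}

\section{Introduction}

How many graphs with $n$ labelled vertices and $m$ edges are 2-connected?
Generating functions determine the number exactly (see Harary and
Palmer~\cite{HP}), but do not readily show how it grows. When $m$ is well above
$\frac12 n\log n$, almost every graph is 2-connected, by a theorem of Erd\H{o}s
and R\'enyi~\cite{ER}. The asymptotic question therefore concerns sparse graphs.

For connected graphs the corresponding question was answered by Bender, Canfield
and McKay~\cite{BCM}. Their formula has since received other proofs, by Pittel and
Wormald~\cite{PWb}, by van der Hofstad and Spencer~\cite{HS} and, for $m-n$ linear
in $n$, by de Panafieu~\cite{dP}. Graphs of minimum degree at least~2 were counted
by Pittel and Wormald~\cite{PWa}. The connectivity of random graphs with given
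degrees was studied by Wormald~\cite{Wo} and \L uczak~\cite{Lu}; for recent work
see Addario-Berry, Reed and Yuan~\cite{ARY}.

Wright~\cite{Wr} counted 2-connected graphs when $m-n\to\infty$ and
$m-n=o(\sqrt n)$. Kemkes, Sato and Wormald~\cite{KSW} (see also~\cite{Sa}) found a
formula valid whenever $m-n\to\infty$ and $m=O(n\log n)$. Theirs is the only proof
we know of. It has three cases, in which the average degree tends to~2, stays
bounded and away from~2, or tends to infinity. It uses two random models, the
method of moments, several of \L uczak's connectivity results, McKay's formula
for graphs with given degrees~\cite{McK}, and the enumeration results
of~\cite{PWa,PWb}.

Here we prove the same theorem without cases and without those results. We keep
the outline of~\cite{KSW}, which comes from~\cite{PWa,PWb}: count the graphs with
a given degree sequence, then average over independent truncated Poisson degrees.
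The simplification is in the first step. We generate a graph by subdividing a
random kernel, and let $X$ count the loops and unsubdivided double edges of the
kernel. Exchanging one point with a random point gives an inequality
(Lemma~\ref{lem:exchange}) with two consequences. First, $Z(t)=\ex\,t^X$ satisfies
$Z'(t)/Z(t)=\ex X+o(1)$ on $(0,1]$, so $\pr(X=0)\sim e^{-\ex X}$ whether or not
$\ex X$ is bounded. Second, a union bound over the separations of the kernel still
works after conditioning on $X=0$, although this event may be rare.

These steps have well-known relatives. The exchange is a switching, in the manner
of McKay~\cite{McK}. Differentiating the generating function is borrowed from
Janson's proof of his lower tail inequality~\cite{Ja}. Couplings that condition on
one loop or double edge are used by Angel, van der Hofstad and Holmgren~\cite{AHH}
to get a Poisson approximation with additive error. We need a small relative
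error, and estimates of that type for random matchings were obtained by Lu and
Sz\'ekely~\cite{LS} from the local lemma. The union bound is in the tradition
of~\cite{Wo,Lu}, and the edge density $5/4$ on which it depends appears
in~\cite[Proposition~5]{KSW}. None of these results is assumed below. We use only
Stirling's formula, Fourier inversion, Lyapunov's central limit theorem, and the
inequalities of Hoeffding and Bernstein.

Section~\ref{sec:prelim} contains the model and the exchange inequality.
Section~\ref{sec:degrees} counts graphs with given degrees, and
Section~\ref{sec:main} sums over the degrees.

\section{Main results}

Graphs are simple and have vertex set $\{1,\dots,n\}$; pseudographs may have loops
and multiple edges. Write $T(n,m)$ for the number of 2-connected graphs with $m>n$
edges. Put $c=2m/n$, $f(z)=e^z-1-z$ and $(2m-1)!!=1\cdot3\cdots(2m-1)$. The
function $zf'(z)/f(z)$ increases from $2$ to $\infty$ on $(0,\infty)$, so it takes
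the value $c$ at exactly one point $\lambda>0$. Set
\[
\bar\eta=\frac{\lambda e^\lambda}{e^\lambda-1}
\qquad\text{and}\qquad
p_j=\frac{\lambda^j}{j!\,f(\lambda)}\quad(j\ge2).
\]
The quantities $\lambda,\bar\eta,p_2$ are called $\lambda_c,\bar\eta_c,p_c$
in~\cite{KSW}.

\begin{thm}[Kemkes, Sato and Wormald]\label{thm:main}
If $m-n\to\infty$ and $m=O(n\log n)$, then
\[
T(n,m)\sim(2m-1)!!\,
\frac{(e^\lambda-1-\lambda)^n}{\lambda^{2m}\sqrt{2\pi nc(1+\bar\eta-c)}}\,
\sqrt{\frac{c-2p_2}{c}}\,\exp\Big(-\frac c2-\frac{\lambda^2}{4}\Big).
\]
\end{thm}

We deduce this from a formula for given degrees. For a sequence
$\ds=(d_1,\dots,d_n)$ of integers $d_i\ge2$, define
\[
\Delta=\max_i d_i,\qquad
M=\frac12\sum_{i:\,d_i\ge3}d_i,\qquad
L=\sum_{i:\,d_i\ge3}\binom{d_i}{2}.
\]
Let $\Dcal(n,m)$ be the set of such sequences with sum $2m$, and let $T(\ds)$
count the 2-connected graphs with degree sequence $\ds$.

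\begin{thm}\label{thm:degrees}
As $M\to\infty$, uniformly over all $n$, $m$ and $\ds\in\Dcal(n,m)$ with
$\Delta\le M^{1/7}$,
\[
T(\ds)\sim\frac{(2m-1)!!}{\prod_{i}d_i!}\,\sqrt{\frac Mm}\,
\exp\Big(-\frac{L}{2M}-\frac{L^2}{4m^2}\Big).
\]
\end{thm}

\section{Background and preliminary results}\label{sec:prelim}

\subsection{The kernel configuration model}

We use the model of Pittel and Wormald~\cite{PWb}, with the edges numbered. Fix
$\ds\in\Dcal(n,m)$. For each $i$ with $d_i\ge3$ take a \emph{cell} of $d_i$
\emph{points}. Take also $M$ disjoint edges, numbered and directed. Choose,
uniformly and independently,
\begin{itemize}
\item a \emph{subdivision}, which distributes the $m-M$ vertices of degree~2 into
$M$ ordered, possibly empty lists, one for each edge;
\item an \emph{arrangement}, which is a bijection $\pi$ from the $2M$ points to
the $2M$ ends of the edges.
\end{itemize}
Merging the ends occupied by each cell into one vertex gives a pseudograph $K$,
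the \emph{kernel}. Inserting each list along its edge gives a pseudograph $G$ with
degree sequence $\ds$. Let $P(\ds)$ be the probability that $G$ is simple and
2-connected.

There are $(m-1)!/(M-1)!$ subdivisions and $(2M)!$ arrangements. A 2-connected
graph with degree sequence $\ds$ splits at its vertices of degree at least~3 into
$M$ paths. It therefore arises in exactly $M!\,2^M\prod_{d_i\ge3}d_i!$ ways: number
the paths, direct them, and assign the points of each cell to the path ends at its
vertex. Since $(2j-1)!!\sim2^j(j-1)!\sqrt{j/\pi}$ by Stirling's formula, we have,
uniformly as $M\to\infty$,
\begin{equation}\label{eq:model}
T(\ds)=\frac{(2M-1)!!\,(m-1)!}{(M-1)!\,\prod_{d_i\ge3}d_i!}\,P(\ds)
=(1+o(1))\frac{(2m-1)!!}{\prod_i d_i!}\sqrt{\frac Mm}\,P(\ds).
\end{equation}

\subsection{An exchange inequality}

Fix the subdivision, so that only the arrangement is random. Call an edge
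\emph{short} if its list is empty. A \emph{placement} is an injection $F$ from a
set $\dom F$ of points to the set of ends. We put $|F|=|\dom F|$, and also write
$F$ for the event that $\pi$ extends $F$. A \emph{defect} is a placement of either
\begin{itemize}
\item two points of one cell at the ends of one edge (a loop), or
\item four points at the ends of two short edges, so that both edges join the same
two distinct cells.
\end{itemize}
Let $X=X(\pi)$ count the defects that occur in $\pi$. For a set $W$ of points, let
$X_W$ count those that avoid $W$. Put $\eps=2\Delta^3/M$ and assume $\eps<1$. Let
$0\le t\le1$, with the convention $0^0=1$.

\begin{lem}\label{lem:exchange}
Let $F$ be a placement with $|F|<M$, and let $F'$ extend $F$ to one more point
$x$. Then, for every set $W$ of points,
\[
\ex\big(t^{X_W}\mid F\big)\ge(1-\eps)\,\ex\big(t^{X_{W\cup\{x\}}}\mid F'\big).
\]
\end{lem}

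\begin{proof}
Choose a uniform arrangement $\pi'$ extending $F'$ and, independently, a uniform
point $z\notin\dom F$ (possibly $z=x$). Obtain $\pi$ from $\pi'$ by exchanging $x$
and $z$. We can recover $z$ as the point that $\pi$ puts at the end $F'(x)$. So
$(\pi',z)\mapsto\pi$ is a bijection onto the arrangements extending $F$, and $\pi$
is uniform among them.

In the kernel of $\pi'$, the cells within distance~2 of the cell of $x$ hold at
most $\Delta(1+\Delta+\Delta^2)\le2\Delta^3$ points. Given $\pi'$, the point $z$
lies outside these cells with probability at least $1-\eps$. It suffices to show
that in this case
\begin{equation}\label{eq:fewer}
X_W(\pi)\le X_{W\cup\{x\}}(\pi').
\end{equation}
The exchange turns two edges $x\bar x$ and $z\bar z$ into $z\bar x$ and $x\bar z$.
Every defect of $\pi$ that uses neither new edge is a defect of $\pi'$ avoiding
$x$ and $z$. Each new edge joins cells that were at distance at least~2, so it is
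neither a loop nor parallel to an unchanged edge. Hence $\pi$ has at most one
further defect, formed by the two new edges together. If this occurs, then $z$ and
$\bar z$ lie in one cell, so the exchange has destroyed the loop $z\bar z$. That
loop avoids $x$, and it avoids $W$ if the new defect does. This
proves~\eqref{eq:fewer}.
\end{proof}

We apply the lemma in two ways. Building up $F$ from the empty placement, one
point at a time, gives
\begin{equation}\label{eq:release}
\ex\,t^X\ge(1-\eps)^{|F|}\,\ex\big(t^{X_{\dom F}}\mid F\big)
\qquad\text{if }|F|\le M.
\end{equation}
Averaging the lemma over the end $F'(x)$ replaces $F'$ by $F$ on the right.
Building up $W$ one point at a time then gives
\begin{equation}\label{eq:clean}
\ex\big(t^X\mid F\big)\ge(1-\eps)^{|W|}\,\ex\big(t^{X_W}\mid F\big)
\qquad\text{if }|F|<M\text{ and }W\cap\dom F=\emptyset.
\end{equation}

\section{Graphs with a given degree sequence}\label{sec:degrees}

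In this section $M\to\infty$ and $\Delta\le M^{1/7}$. The next two lemmas hold for
every fixed subdivision, uniformly in $\ds$ and in the subdivision. We first
deduce Theorem~\ref{thm:degrees} from them, and then prove them.

\begin{lem}\label{lem:poisson}
If there are $b$ short edges, then
$\displaystyle\pr(X=0)\sim\exp\Big(-\frac{L}{2M}-\frac{b^2L^2}{4M^4}\Big)$.
\end{lem}

\begin{lem}\label{lem:connected}
$\pr(K\text{ is 2-connected}\mid X=0)\to1$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
The kernel has at least $2M/\Delta\ge3$ vertices, so a loop of $K$ gives a loop or
a cut-vertex of $G$. Thus $X=0$ whenever $G$ is simple and 2-connected.
Conversely, if $X=0$ and $K$ is 2-connected, then $G$ is simple, and it is
2-connected because it subdivides a loopless 2-connected pseudograph. By the two
lemmas,
\[
P(\ds)\sim\ex\exp\Big(-\frac{L}{2M}-\frac{b^2L^2}{4M^4}\Big),
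\]
where the expectation is over the subdivision.

If $m=M$ then $b=M$. Otherwise the path lengths form a uniform composition of $m$
into $M$ positive parts, and $\binom Mj\binom{m-1-M}{M-1-j}$ of these compositions
have exactly $j$ parts equal to~1. So $b$ is hypergeometric, with sample size
$M-1$ and mean $M(M-1)/(m-1)=M^2/m+O(1)$. Hoeffding's inequality for sampling
without replacement~\cite{Ho} gives $\pr(|b-\ex b|\ge u)\le2e^{-2u^2/M}$. Hence
$b/M=M/m+O(M^{-1/3})$, except with probability $O(\exp(-M^{1/3}))$. Since
$L\le M\Delta$, for such $b$ we have
\[
\frac{b^2L^2}{4M^4}=\frac{L^2}{4m^2}+O(\Delta^2M^{-1/3})=\frac{L^2}{4m^2}+o(1).
\]
The exceptional $b$ are negligible, because the quantity being averaged always
lies between $\exp(-M^{2/7})$ and~1. Now apply~\eqref{eq:model}.
\end{proof}

\subsection{Estimating $\pr(X=0)$}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Let $Z(t)=\ex\,t^X$. For $0<t\le1$, summing over all possible defects $D$,
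\begin{equation}\label{eq:derivative}
Z'(t)=\ex\big(Xt^{X-1}\big)=\sum_D\pr(D)\,\ex\big(t^{X-1}\mid D\big).
\end{equation}
We claim that every $D$ satisfies
\begin{equation}\label{eq:sandwich}
(1-\eps)^{2\Delta}Z(t)\le\ex\big(t^{X-1}\mid D\big)\le(1-\eps)^{-4}Z(t).
\end{equation}
The upper bound follows from~\eqref{eq:release}, since $X_{\dom D}\le X-1$ when
$D$ occurs.

For the lower bound, let $F$ be any placement that fills the same ends as $D$. Let
$W$ consist of the points outside $\dom D$ that belong to $\dom F$ or to a cell
met by $D$. Then $|W|\le|F|+(2\Delta-|D|)=2\Delta$. Choose a permutation $\tau$ of
the points, moving only points of $\dom D\cup\dom F$, such that $F\circ\tau=D$. The
map $\pi\mapsto\pi\circ\tau$ is a bijection from the arrangements extending $F$ to
those extending $D$.

Consider a defect of $\pi\circ\tau$ that avoids $W$. If it shares an edge with $D$,
then it lies in the cells met by $D$, so it uses only points of $\dom D$ and
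equals $D$. Otherwise it avoids $\dom D\cup\dom F$ and is also a defect of $\pi$.
Thus $X_W(\pi\circ\tau)\le X(\pi)+1$, and~\eqref{eq:clean} gives
\[
\ex\big(t^{X-1}\mid D\big)\ge(1-\eps)^{2\Delta}\,\ex\big(t^{X_W-1}\mid D\big)
\ge(1-\eps)^{2\Delta}\,\ex\big(t^X\mid F\big).
\]
The events $F$ partition the probability space, so averaging over them
proves~\eqref{eq:sandwich}.

Let $\mu=\sum_D\pr(D)$. Counting the two kinds of defect, with $(i,j)$ running
over ordered pairs of distinct cells, we get
\[
\mu=\frac{L}{2M-1}
+\frac{b(b-1)\sum_{(i,j)}d_i(d_i-1)d_j(d_j-1)}{2M(2M-1)(2M-2)(2M-3)}
=\frac{L}{2M}+\frac{b^2L^2}{4M^4}+o(1),
\]
because the sum is $4L^2-O(M\Delta^3)$. In particular $\mu=O(\Delta^2)$.
By~\eqref{eq:derivative} and~\eqref{eq:sandwich},
\[
\frac{Z'(t)}{Z(t)}=\mu\big(1+O(\Delta\eps)\big)=\mu+O(\Delta^6/M)=\mu+o(1)
\]
uniformly in $t$. Integrating from $0$ to $1$ and using $Z(1)=1$, we obtain
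$\pr(X=0)=Z(0)\sim e^{-\mu}$.
\end{proof}

\subsection{Showing that the kernel is 2-connected}

\begin{proof}[Proof of Lemma~\ref{lem:connected}]
Call a set of points \emph{closed} if no edge joins it to its complement. Suppose
that $K$ is loopless but not 2-connected. Then, after deleting a suitable vertex,
the other vertices fall into two nonempty classes with no edge between them. Every
edge of $K$ meets exactly one class, so one class meets $a\le M/2$ edges, and
$a\ge3$. The $2a$ points on these edges form a closed set $U$ such that
\begin{itemize}
\item[(i)] $U$ contains all but at most one of the cells that it meets;
\item[(ii)] $U$ has at most $\ell=\min(a,\Delta)$ points in any cell.
\end{itemize}
As cells have at least three points, (i) implies that $U$ meets at most
$\lfloor(2a+2)/3\rfloor$ cells. This is at most $4a/5$ for every $a\ge3$.

Fix $a$ with $3\le a\le M/2$, and put $q=a/M$ and $H=q^{-a}(1-q)^{-(M-a)}$. We count
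the sets $U$ of size $2a$ satisfying (i) and (ii). There are at most $2M/3\le4M/5$
cells. If each is selected independently with probability $q\le\frac12$, then any
given set of at most $4a/5$ cells is the outcome with probability at least
$q^{4a/5}(1-q)^{4(M-a)/5}=H^{-4/5}$. So there are at most $H^{4/5}$ choices for the
cells met by $U$. There are then at most $a\Delta^\ell$ ways to choose one of these
cells and its intersection with $U$. Since
\[
H\ge\binom Ma\ge\binom M\ell\ge(M/\Delta)^\ell\ge\Delta^{6\ell},
\]
the number of sets $U$ is at most $aH^{4/5+1/6}=aH^{29/30}$.

For each such set, the estimate $(2j-1)!!=\Theta((2j/e)^j)$ gives
\[
\pr(U\text{ is closed})=\frac{(2a-1)!!\,(2M-2a-1)!!}{(2M-1)!!}=O(1/H).
\]
This event is a disjoint union of placements $F$ with $\dom F=U$. For each of
them, \eqref{eq:release} with $t=0$ gives
$\pr(X=0\mid F)\le\pr(X_U=0\mid F)\le(1-\eps)^{-2a}\,\pr(X=0)$. Therefore
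\[
\pr(U\text{ is closed}\mid X=0)=O\big((1-\eps)^{-2a}/H\big).
\]
Summing over $U$ and $a$, and using $H\ge(M/a)^a$, we find
\[
\pr(K\text{ is not 2-connected}\mid X=0)
=O\bigg(\sum_{3\le a\le M/2}a\,(1-\eps)^{-2a}\Big(\frac aM\Big)^{a/30}\bigg).
\]
For fixed $a$ the summand tends to $0$, and for large $M$ every summand is at most
$a(0.99)^a$. The sum tends to $0$ by dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $k=m-n$. Then $c=O(\log k)$, since $c\le4$ if $k\le n$ and $c=O(\log n)$
always. Let $\Ys=(Y_1,\dots,Y_n)$ consist of independent copies of a variable $Y$
with $\pr(Y=j)=p_j$ for $j\ge2$, and let $\Sigma$ be the event $\sum_iY_i=2m$. The
choice of $\lambda$ gives $\ex Y=c$. Since $jp_j=\lambda p_{j-1}$ for $j\ge3$,
\begin{equation}\label{eq:moments}
c-2p_2=\sum_{j\ge3}jp_j=\lambda
\qquad\text{and}\qquad
\sum_{j\ge3}j(j-1)p_j=\lambda c.
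\end{equation}
Thus $\lambda\le c$, $\ex M(\Ys)=\lambda n/2$ and $\ex L(\Ys)=\lambda cn/2$. The
moment $\ex\,Y(Y-1)$ equals both $\lambda^2e^\lambda/f(\lambda)=c\bar\eta$ and
$\lambda c+2p_2$, so the variance of $Y$ is
\begin{equation}\label{eq:variance}
\sigma^2=c(1+\bar\eta-c)=\lambda-2p_2(c-2)\le\lambda.
\end{equation}
Finally, $j-2\le j\le3(j-2)$ for $j\ge3$, whence
\begin{equation}\label{eq:size}
k\le\lambda n/2\le3k,
\qquad\text{and}\qquad
k\le M(\ds)\le3k\quad\text{for all }\ds\in\Dcal(n,m).
\end{equation}

Call a sequence \emph{typical} if
\[
\Delta\le k^{1/10},\qquad|M-\lambda n/2|\le k^{2/3},\qquad|L-\lambda cn/2|\le k^{2/3}.
\]
We need two routine facts about $\Ys$, which are proved at the end of the section.
The first is also contained in~\cite[Theorem~4(a)]{PWa}.

\begin{lem}\label{lem:Y}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{itemize}
\item[(a)] $\pr(\Sigma)\sim(2\pi n\sigma^2)^{-1/2}$;
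\item[(b)] $\pr(\Ys\text{ is not typical})=O(\exp(-k^{1/10}))$.
\end{itemize}
\end{lem}

For $\ds\in\Dcal(n,m)$ put $w(\ds)=T(\ds)\prod_id_i!\,/(2m-1)!!$. Since
$\pr(\Ys=\ds)=\lambda^{2m}f(\lambda)^{-n}/\prod_id_i!$,
\begin{equation}\label{eq:sum}
T(n,m)=(2m-1)!!\,\frac{f(\lambda)^n}{\lambda^{2m}}
\sum_{\ds\in\Dcal(n,m)}w(\ds)\,\pr(\Ys=\ds).
\end{equation}
If $\ds$ is typical, then by~\eqref{eq:size} we have $\Delta\le M^{1/7}$, and $M$
and $L$ are within a factor $1+O(k^{-1/3})$ of $\lambda n/2$ and $\lambda cn/2$. As
$\lambda\le c=O(\log k)$, Theorem~\ref{thm:degrees} gives, uniformly,
\[
w(\ds)\sim\sqrt{\lambda/c}\;e^{-c/2-\lambda^2/4}.
\]
For every $\ds\in\Dcal(n,m)$, \eqref{eq:model} and~\eqref{eq:size} give
$w(\ds)=O(\sqrt{M/m})=O(\sqrt{\lambda/c})$. By Lemma~\ref{lem:Y}(b), the sum
in~\eqref{eq:sum} is therefore
\[
\sqrt{\lambda/c}\,\Big((1+o(1))\,e^{-c/2-\lambda^2/4}\,\pr(\Sigma)
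+O\big(\exp(-k^{1/10})\big)\Big).
\]
By Lemma~\ref{lem:Y}(a) and $n\sigma^2\le6k$, the first term in the brackets is at
least $\exp(-O(\log^2k))$, so the second is negligible. Substituting
Lemma~\ref{lem:Y}(a), with $\sigma^2=c(1+\bar\eta-c)$ and $\lambda/c=(c-2p_2)/c$,
gives Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
(a) Let $\phi(\theta)=\ex\,e^{i\theta(Y-c)}$ and
\[
h(z)=\frac{f(z)}{z^2}=\sum_{j\ge0}\frac{z^j}{(j+2)!}=\int_0^1(1-v)e^{vz}\,dv.
\]
The integral shows that $|h(z)|\le h(\max(\operatorname{Re}z,0))$, and the series
shows that $h'\ge h/3$ on $[0,\infty)$. Hence, for $|\theta|\le\pi$,
\begin{equation}\label{eq:charfn}
|\phi(\theta)|=\frac{|h(\lambda e^{i\theta})|}{h(\lambda)}
\le\exp\Big(-\frac\lambda3\min(1-\cos\theta,1)\Big)\le e^{-\lambda\theta^2/30}.
\end{equation}
Letting $\theta\to0$ shows that $\sigma^2\ge\lambda/15$, so $s=\sigma\sqrt n$ has
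order $\sqrt k$. Also
\[
\ex|Y-c|^3\le8\,\ex(Y-2)^3\le8\,\ex\,Y(Y-1)(Y-2)=8\lambda(\lambda c+2p_2)\le8\lambda c^2.
\]
Thus $n\,\ex|Y-c|^3/s^3=O(c^2/\sqrt k)\to0$, and Lyapunov's theorem gives
$\phi(u/s)^n\to e^{-u^2/2}$ for every real $u$. By~\eqref{eq:variance}
and~\eqref{eq:charfn}, $|\phi(u/s)|^n\le e^{-u^2/30}$ for $|u|\le\pi s$. Fourier
inversion and dominated convergence now give
\[
s\,\pr(\Sigma)=\frac1{2\pi}\int_{-\pi s}^{\pi s}\phi(u/s)^n\,du\to\frac1{\sqrt{2\pi}}.
\]

(b) We have $np_j\le\lambda n\le6k$ for $j\ge3$, and $p_j\le p_{j-1}/3$ for
$j\ge3c$. Since $c=O(\log k)$, it follows that $np_j\le k^{O(1)}3^{-j}$ for
$j\ge3$, and so
\[
n\sum_{j>k^{1/10}}j^2p_j=O(\exp(-k^{1/10})).
\]
This bounds the probability that $\Delta(\Ys)>k^{1/10}$. It also shows that
dropping the terms with $Y_i>k^{1/10}$ from $M(\Ys)$ and $L(\Ys)$ changes their
means by $o(1)$. Each truncated sum $S$ has mean $O(k\log k)$ and independent
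terms in $[0,B]$, where $B=k^{1/5}$. For such a sum, Bernstein's inequality gives
\[
\pr(|S-\ex S|\ge u)\le2\exp\Big(-\frac{u^2}{2B(\ex S+u)}\Big).
\]
For $u=\frac12k^{2/3}$ the right side is $\exp(-\Omega(k^{2/15}/\log k))$, which is
$O(\exp(-k^{1/10}))$.
\end{proof}

\smallskip
\noindent\textbf{Note.}
For $c\to\infty$, Theorem~4(c) of~\cite{KSW} gives a formula for $T(\ds)$ with the
factor $\exp(-\eta/2-\eta^2/4)$, where $\eta=\sum_id_i(d_i-1)/(2m)$. To compare it
with Theorem~\ref{thm:degrees}, put $\rho=1-M/m\le2/c$. Then $L/m=\eta-\rho$, and
\[
\frac{L}{2M}+\frac{L^2}{4m^2}
=\frac\eta2+\frac{\eta^2}{4}+\frac{\eta\rho^2}{2(1-\rho)}+o(1).
\]
The two formulae therefore agree exactly when $\eta\rho^2\to0$, and this condition
should be added to the earlier statement. It holds for typical sequences, so
Theorem~\ref{thm:main} is unaffected.

\end{document}
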